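\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\sech}{sech}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\X{\mathcal{X}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title{Optimal potentials for Schr\"odinger operators\\ without a support constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize a function of the first $N$ eigenvalues of $-\Delta+V$, penalized by $\int|V|^p$, among all potentials on $\R^d$. The cost is only required to be lower semicontinuous, coercive and nondecreasing in the partial sums of the eigenvalues. We show that an optimal potential exists for every such cost once $p$ passes a threshold. For $d=1$ and $N\ge2$ the threshold is exactly $N$. For $d\ge2$ it is asymptotic to $(N/c_d)^{1/d}$, with an explicit constant $c_d$.
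\end{abstract}

\section{Introduction}

A spectral optimization problem asks for the operator, in a given class, whose eigenvalues make a given cost as small as possible. For Schr\"odinger operators $-\Delta+V(x)$ a typical form is
\be\label{genpb}
\min\Big\{g\big(\lambda_1(V),\lambda_2(V),\dots\big)+k\int|V|^p\,dx\ :\ V\in\mathcal A\Big\}.
\ee
Existence is usually proved first for competitors confined to a bounded region. Without confinement a minimizing sequence may break into pieces which move away from each other.

For the Dirichlet Laplacian on a variable domain, the confined problem was solved in \cite{BDM} for monotone costs, and the confinement was removed in \cite{Bu,MP} for costs involving finitely many eigenvalues. Nonnegative potentials with compact resolvent were treated on the whole space in \cite{BBV}.

For the negative spectrum, Bouchitt\'e and Buttazzo \cite[Theorem 2.2]{BB} proved that \eqref{genpb} has a solution for every lower semicontinuous and coercive $g$, when $\mathcal A$ consists of the potentials supported in a fixed compact set. On the whole space, the results we know of concern particular costs. The case of $\lambda_1$ is classical \cite{Ke,LT,CFL}. Frank, Gontier and Lewin \cite{FGL1,FGL2} maximized $\sum_{j\le N}|\lambda_j|^{p-d/2}$ at fixed $L^p$ norm. This cost scales like $\int|V|^p$, so each piece of a split optimizer is itself optimal after a dilation. The cost $\lambda_1+\dots+\lambda_N$ was studied, in a dual form, by Gontier, Lewin and Nazar \cite{GLN}. They proved existence for all $N$ when $p$ is large, and for infinitely many $N$ when $p>\max\{2,1+d/2\}$. The case $d=1$, $2<p<2+\delta_N$ was added recently in \cite{CGLW}.

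Here we remove the support constraint of \cite{BB} for all costs which are nondecreasing in the partial sums of the first $N$ eigenvalues. No smoothness, additivity or homogeneity is assumed. Theorem \ref{exth} gives existence when $p$ is above a threshold depending on $N$. Theorem \ref{sharp} shows that the threshold is exact for $d=1$ and asymptotically exact for $d\ge2$.

We borrow two ideas from the works above: the decomposition into distant pieces \cite{FGL2}, and the attraction between the exponential tails of two pieces with comparable eigenvalues \cite{GLN}. The new ingredients are a duality argument for nonsmooth costs, sharp bounds on the higher eigenvalues of an optimal potential, and the sign of the interaction between pieces whose eigenvalues are not comparable.

Function spaces and integrals with no indicated domain refer to the whole space. Positive constants $c,C$ may change from line to line.

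\section{Statement of the problem}

Let $d\ge1$ and $p>\max\{1,d/2\}$. For a real $V\in L^p$, let $\lambda_j(V)$ be the $j$-th negative eigenvalue of $-\Delta+V$, counted with multiplicity, or $0$ if there are fewer than $j$. We fix $N$ and write $\lambda(V)=(\lambda_1(V),\dots,\lambda_N(V))$. This is a point of $\Sigma=\{\lambda_1\le\dots\le\lambda_N\le0\}$. We denote by $K_{p,d}$ the best constant in Keller's inequality
\be\label{keller}
|\lambda_1(V)|^{p-d/2}\le K_{p,d}\int|V|^p\,dx .
\ee
For $\lambda,\mu\in\Sigma$ we write
$$\lambda\preceq\mu\qquad\text{if}\qquad\lambda_1+\dots+\lambda_j\le\mu_1+\dots+\mu_j\quad\text{for }j=1,\dots,N.$$
Given $k>0$, we study
\be\label{prob}
\min\big\{F(V)\ :\ V\in L^p(\R^d)\big\},\qquad F(V)=g\big(\lambda(V)\big)+k\int|V|^p\,dx .
\ee
We call $g:\Sigma\to(-\infty,+\infty]$ \emph{admissible} if it is lower semicontinuous, not identically $+\infty$, and satisfies
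\begin{gather}
g^-(\lambda)\le C_0+c_0|\lambda_1|^{p-d/2}\quad\text{for some }C_0\text{ and some }c_0<k/K_{p,d},\label{coer}\\
g(\lambda)\le g(\mu)\quad\text{whenever }\lambda\preceq\mu.\label{mono}
\end{gather}
Condition \eqref{coer} is the coercivity assumption of \cite{BB}. Finally, with $B_1$ the unit ball, we set
$$c_d=\frac{|B_1|}{(2\pi)^d}\int_{\R^d}\frac{dx}{\cosh^d|x|},\qquad\text{so that}\quad c_1=1,\quad c_2=\frac{\log2}2,\quad c_3=\frac{\pi^2-8}{24}.$$

\begin{theo}\label{exth}
Assume one of the following:
\begin{itemize}
\item[(i)] $d=1$, $p\ge N$ and $p>2$;
\item[(ii)] $d\ge2$, $N\le(1-\eps)c_d\,p^d$ and $p\ge p_0$, where $\eps>0$ is arbitrary and $p_0$ depends only on $d$ and $\eps$.
\end{itemize}
Then problem \eqref{prob} has a solution for every admissible $g$. Moreover, every minimizing sequence has a subsequence which converges strongly in $L^p$ after translations.
\end{theo}

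\begin{theo}\label{sharp}
In each of the following cases there is an admissible linear cost $g$ for which problem \eqref{prob} has no solution:
\begin{itemize}
\item[(i)] $d=1$, $N\ge2$, and either $3/2<p<N$ or $p=2$;
\item[(ii)] $d\ge2$, $\eps>0$, $N\ge N_0(d,\eps)$, and $p$ is a suitable exponent with $c_d\,p^d\ge(1-\eps)N$.
\end{itemize}
\end{theo}

Thus, if $p_*(N,d)$ is the supremum of the exponents for which existence fails for some admissible cost, we have
$$p_*(N,1)=N\quad(N\ge2),\qquad\qquad p_*(N,d)\sim(N/c_d)^{1/d}\quad(N\to\infty).$$

\begin{rema}
In the range of Theorem \ref{exth}, the same proof gives a minimizer of $g(\lambda(V))$ under the constraint $\int|V|^p\le1$. Condition \eqref{coer} is then unnecessary.
\end{rema}

\begin{rema}
For $d=1$ and $N\ge2$ the two theorems leave out only $1<p\le3/2$. The preprints \cite{RS} (for $p=3/2$) and \cite{OA} give $\sum_j|\lambda_j|^{p-1/2}\le K_{p,1}\int|V|^p$ in that range. As $p-1/2\le1$, it follows that the optimizer $V_0$ of \eqref{keller} with the same norm as $V$ satisfies $\lambda(V_0)\preceq\lambda(V)$. So \eqref{prob} reduces to a problem with one parameter and has a solution. These preprints are not used elsewhere in the paper.
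\end{rema}

\begin{exam}
If $h$ is continuous, concave and nondecreasing, then $g(\lambda)=\sum_{j\le N}h(\lambda_j)$ satisfies \eqref{mono}, by the classical inequality for weak majorization. Hence, in the range of Theorem \ref{exth}, each of
$$\sum_{j\le N}e^{-t\lambda_j},\qquad\sum_{j\le N}(\lambda_j+t)^-,\qquad\sum_{j\le N}|\lambda_j|^r\qquad(t>0,\ r\ge1)$$
attains its maximum on the unit ball of $L^p(\R^d)$.
\end{exam}

\begin{exam}
For $p>1+d/2$ the cost $g(\lambda)=\sum a_j\lambda_j$ with $a_1\ge\dots\ge a_N>0$ is admissible. Its optimal potentials give orthonormal ground states of the system
$$-\Delta u_i-\Big(\frac1{kp}\sum_{j=1}^Na_ju_j^2\Big)^{1/(p-1)}u_i=\lambda_iu_i,\qquad i=1,\dots,N,$$
with arbitrary occupation numbers $a_j$. For equal $a_j$, existence is conjectured in \cite{GLN} for all $N$ and all $p>\max\{2,1+d/2\}$. We do not settle that conjecture. Theorem \ref{sharp} shows that its analogue for unequal $a_j$ is false in every dimension.
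\end{exam}

\begin{exam}
Condition \eqref{mono} cannot be replaced by monotonicity in each eigenvalue, however large $p$ is. Take $g(\lambda)=\lambda_2$ and $p>1+d/2$. By scaling $\inf F<0$, so a minimizer $V$ would have a second eigenfunction $u$. Let $V_\pm=V1_{\{\pm u>0\}}$. Testing with $u^\pm$, which are not ground states because they vanish on open sets, gives $\lambda_1(V_\pm)<\lambda_2(V)$. Moving $V_+$ and $V_-$ far apart then lowers the cost. This is the Hong--Krahn--Szeg\H o argument.
\end{exam}

\section{Proofs of the results}

It is convenient to work with $W=-V$. We put $H_W=-\Delta-W$, $\lambda_j[W]=\lambda_j(-W)$ and
$$s=\frac1{p-1},\qquad q=1+s=\frac p{p-1},\qquad\Gamma(a,b)=\frac{(a+b)^q-a^q-b^q}q\quad(a,b\ge0).$$
The function $\Gamma$ is nonnegative and nondecreasing in each variable. Since $\partial_a\partial_b\Gamma=s(a+b)^{s-1}$, for $p\ge2$ we have
\be\label{gamma}
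\Gamma(a,b)\ge c\,ab^s\qquad\text{if }a\le b.
\ee

We use the following standard facts \cite{FLW,Si}. Ky Fan's inequality says that $\sum_{i\le j}\lambda_i[W]\le\sum_{i\le j}\int(|\nabla v_i|^2-Wv_i^2)$ for orthonormal $v_i$. A normalized eigenfunction with eigenvalue $-\kappa^2<0$ is continuous, is bounded in terms of $\|W\|_p$, and is $O(e^{-b|x|})$ for each $b<\kappa$. If $W_n\to W$ in $L^p$ and $\lambda_j[W]<0$, then along a subsequence the $j$-th eigenfunctions converge uniformly, with a common exponential bound. Finally, by Weyl's law, the number of eigenvalues of $-s^2\Delta-\sech^2|y|$ below $-\eta\le0$ is
\be\label{weyl}
(1+o(1))\,\frac{|B_1|}{(2\pi s)^d}\int\big(\sech^2|y|-\eta\big)_+^{d/2}\,dy\qquad(s\to0,\ \eta<1).
\ee

A \emph{family} $W=(W^1,\dots,W^I)$ is a finite list of nonzero functions in $L^p$. We view it as a potential on the disjoint union of $I$ copies of $\R^d$, called \emph{sheets}. Thus $H_W$ is a direct sum, and integrals are summed over the sheets. For $\mu\in\Sigma\setminus\{0\}$ let
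$$m(\mu)=\inf\Big\{\int|W|^p\ :\ W\in L^p(\R^d),\ \lambda[W]\preceq\mu\Big\}.$$
The infimum does not change if families are allowed. Indeed, as $R\to\infty$, the potentials $W_R=\sum_lW^l(\cdot-lRe_1)$ satisfy $\int|W_R|^p\to\int|W|^p$ and $\limsup\lambda_j[W_R]\le\lambda_j[W]$, as one sees with compactly supported test functions. A dilation $t^2W_R(t\,\cdot)$ with $t>1$ close to $1$ then restores the constraint. A family attaining $m(\mu)$ is called \emph{optimal}. Dilations preserve optimality, with $\mu$ rescaled.

The proof of Theorem \ref{exth} rests on six lemmas. The first is a simple form of the bubble decomposition of \cite{FGL2}.

\begin{lemm}[Splitting]\label{split}
Let $(W_n)$ be bounded in $L^p$ with $\lambda[W_n]\to\mu\ne0$. Along a subsequence there is a family $W$ with at most $N$ members, each a weak limit of translates of $W_n$, such that $\lambda[W]\preceq\mu$ and $\int|W|^p\le\liminf\int|W_n|^p$.
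\end{lemm}

\begin{proof}
Let $\mu_1,\dots,\mu_L$ be the negative entries of $\mu$. Let $u_n=(u_{n,1},\dots,u_{n,L})$ be corresponding orthonormal eigenfunctions of $H_{W_n}$; they are bounded in $H^1$. For $\xi\in\R^L\setminus\{0\}$ we have $\liminf\int W_n(\xi\cdot u_n)^2\ge\sum\xi_j^2|\mu_j|>0$. So $\xi\cdot u_n$ stays away from $0$ in $L^{2q}$. The exponent $2q$ is subcritical, and by Lions' lemma \cite{Li} suitable translates of $\xi\cdot u_n$ have a nonzero weak limit along a subsequence.

Suppose we have chosen mutually diverging sequences $x_n^1,\dots,x_n^I$ with $u_n(\cdot+x_n^l)\rightharpoonup u^l$. If some $\xi\ne0$ satisfies $\xi\cdot u^l=0$ for all $l$, the previous remark provides $x_n^{I+1}$ with $\xi\cdot u^{I+1}\ne0$. The new sequence must diverge from the others. Each step lowers the dimension of the space of such $\xi$, so after at most $L$ steps this space is trivial.

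Let $W_n(\cdot+x_n^l)\rightharpoonup W^l$. Lower semicontinuity on disjoint balls gives the bound on $\int|W|^p$. By Rellich's theorem $H_{W^l}u_j^l=\mu_ju_j^l$. The $L$ functions $(u_j^l)_l$ are linearly independent, hence $\lambda_j[W]\le\mu_j$ for all $j$.
\end{proof}

Now let $W$ be an optimal family and $m=\int|W|^p$. Let $-\kappa_1^2\le\dots\le-\kappa_L^2$ be the negative entries of $\lambda[W]$, with $\kappa_i>0$. Choose corresponding real orthonormal eigenfunctions $u=(u_1,\dots,u_L)$, each living on one sheet. Let $\K=\{n\in\R^L:n_1\ge\dots\ge n_L\ge0\}$. For $n\in\K$ and an $L^2$-orthonormal system $v=(v_1,\dots,v_L)$ of $H^1$ functions, on any finite number of sheets, set
$$D(n,v)=\sum_in_i\Big(\int|\nabla v_i|^2+\kappa_i^2\Big)-\frac1q\int\Big(\sum_in_iv_i^2\Big)^q .$$

\begin{lemm}[Duality]\label{dual}
For every $v$ we have $\max_\K D(\cdot,v)\ge m/p$. Equality holds for $v=u$, and every maximizer $n$ of $D(\cdot,u)$ satisfies
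\be\label{EL}
W=\Big(\sum_in_iu_i^2\Big)^s .
\ee
\end{lemm}

\begin{proof}
Since $D(n,v)\le Cn_1-cn_1^q$, a maximizer $n$ exists. Let $\widetilde W=(\sum n_iv_i^2)^s$. Then
$$\partial_{n_i}D=\int\big(|\nabla v_i|^2-\widetilde Wv_i^2\big)+\kappa_i^2 .$$
We may move from $n$ in the directions $(1,\dots,1,0,\dots,0)$, so $\sum_{i\le j}\partial_{n_i}D\le0$ for all $j\le L$. By Ky Fan's inequality $\lambda[\widetilde W]\preceq\lambda[W]$, and therefore $\int\widetilde W^p\ge m$. Also $\sum n_i\partial_{n_i}D=0$, which gives $D(n,v)=\frac1p\int\widetilde W^p$.

For $v=u$ and $\rho=\sum n_iu_i^2$, Young's inequality gives $D(n,u)=\int W\rho-\frac1q\int\rho^q\le m/p$. Equality holds only if $W=\rho^s$.
\end{proof}

By \eqref{EL} and the ordering of the $n_i$, the ground state of each sheet is one of the $u_i$ and has a positive weight $n_i$. In particular each $W^l$ is positive, continuous and exponentially decaying.

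\begin{lemm}\label{far}
Let $|W|\le Ce^{-2b|x|}$ on $\R^d$ with $b>0$, and let $u$ be an eigenfunction of $H_W$ with eigenvalue $-\kappa^2<0$. For $\omega$ in a dense open subset of $S^{d-1}$, the function $|x|^{(d-1)/2}e^{\kappa|x|}u(x)$ has a finite nonzero limit as $|x|\to\infty$, $x/|x|\to\omega$.
\end{lemm}

\begin{proof}
For $d=1$ this is the usual asymptotic behaviour of solutions of an ordinary differential equation. Let $d\ge2$ and $f=Wu$, so that $f=O(e^{-(\kappa+b)|x|})$. From $u=(-\Delta+\kappa^2)^{-1}f$ we see that the limit exists and is a constant multiple of $\hat f(i\kappa\omega)$. This is real analytic in $\omega$, so it suffices to show that it does not vanish identically.

Suppose it does. The function $\hat f$ is holomorphic in the tube $|\operatorname{Im}\zeta|<\kappa+b$. The part of the smooth quadric $\zeta\cdot\zeta+\kappa^2=0$ inside this tube is bounded and connected. It contains $i\kappa S^{d-1}$ as a totally real submanifold of maximal dimension, so $\hat f$ vanishes on all of it. Hence $\hat u=\hat f/(\zeta\cdot\zeta+\kappa^2)$ is holomorphic in the tube. By the Paley--Wiener theorem $e^{a|x|}u\in L^2$ for some $a>\kappa$. For a bounded, exponentially decaying potential, no nonzero eigenfunction with eigenvalue $-\kappa^2$ has this property \cite{FHHH}.
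\end{proof}

The next lemma adapts the tail estimate of \cite{GLN}. The weights are not known in advance and may degenerate, so the errors have to be controlled one eigenfunction at a time.

\begin{lemm}[Gluing]\label{glue}
Let $p>2$ and let $W$ be an optimal family with at least two members. Then $\kappa_L\le s\kappa_1$. If moreover $d=1$ and $\kappa_{L-1}>s\kappa_1$, then $\int W^le^{2\kappa_Lx}\,dx<\infty$ for every sheet $l$ which does not carry $u_L$.
\end{lemm}

\begin{proof}
Fix a sheet $l$ not carrying $u_L$. Choose $\omega$ such that Lemma \ref{far} applies to every $u_i$ in both directions $\pm\omega$; if $d=1$ take $\omega=1$. Translate the sheet of $u_L$ by $R\omega$ and identify it with sheet $l$. Call $f_i$ the functions obtained in this way from the $u_i$ of these two sheets. Let $v_i$ be their Gram--Schmidt orthonormalization, in order of increasing $i$. On the other sheets we keep $v_i=u_i$. Below, $i$ runs over the indices of the two glued sheets.

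Let $n=n(R)$ maximize $D(\cdot,v)$. As $R\to\infty$, $D(\cdot,v)\to D(\cdot,u)$ locally uniformly, with uniform coercivity. So along a sequence $n(R)$ tends to a maximizer of $D(\cdot,u)$. In particular the weights of the two ground states stay away from zero.

Let $\delta_i$ be the largest of the integrals $\int|f_jf_{j'}|$ with $j,j'\le i$ coming from different sheets, or $0$ if there is no such pair. Then $\delta_i=O(e^{-(\kappa_i-\eta)R})$ for every $\eta>0$, and
$$v_i=f_i-\sum_{j<i}\langle f_i,f_j\rangle f_j+O_{H^1}(\delta_i^2).$$
Only indices $j$ from the other sheet contribute to the sum. For these, the eigenvalue equation gives $\int\nabla f_i\cdot\nabla f_j=O(\delta_i)$. Hence both $\int|\nabla v_i|^2-\int|\nabla f_i|^2$ and $\|v_i^2-f_i^2\|_1$ are $O(\delta_i^2)$. All the functions are uniformly bounded, so
\be\label{gain}
D(n,v)\le D(n,u)-G+C\sum_in_i\delta_i^2,\qquad G=\int\Gamma(\rho',\rho'')>0 .
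\ee
Here $\rho'$ and $\rho''$ are the parts of $\sum n_if_i^2$ coming from the two sheets. By Lemma \ref{dual}, it is impossible that $n_i\delta_i^2=o(G)$ for all $i$.

Fix $i$, and let $f_j$ be the ground state coming from the other sheet. Fix $\alpha\in(0,1/2)$ with $\alpha\kappa_1<(1-\alpha)\kappa_L$. Consider the unit ball centred on the segment $[0,R\omega]$, at distance $\alpha R$ from the endpoint where $f_j$ is located. For large $R$, Lemma \ref{far} gives on this ball
$$n_if_i^2\ge n_ie^{-2(\kappa_i+\eta)(1-\alpha)R},\qquad n_jf_j^2\ge e^{-2(\kappa_1+\eta)\alpha R}.$$
The first lower bound is the smaller one. By \eqref{gamma},
$$G\ge c\,n_i\exp\big(-2R\,[\kappa_i-\alpha(\kappa_i-s\kappa_1)+\eta]\big).$$
Taking $\eta$ small, we get $n_i\delta_i^2=o(G)$ whenever $\kappa_i>s\kappa_1$. This proves $\kappa_L\le s\kappa_1$.

Now let $d=1$ and $\kappa_{L-1}>s\kappa_1$. Only the index $L$ remains to be treated. As $\kappa_{L-1}>\kappa_L$, we have $\delta_L=O(e^{-\kappa_LR})$. On any fixed bounded interval $J$, \eqref{gamma} and \eqref{EL} give, for large $R$,
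$$G\ge c\,n_Le^{-2\kappa_LR}\int_JW^le^{2\kappa_Lx}\,dx ,$$
with $c$ independent of $J$. If the integral over $\R$ were infinite, we would have $n_L\delta_L^2=o(G)$ as well.
\end{proof}

The next two lemmas show that \eqref{EL} forces many low eigenvalues. In dimension one we use the Darboux--Crum transformation \cite{Cr}.

\begin{lemm}\label{oned}
Let $d=1$ and $\ell=p-1>1$. Let $W=(\sum n_ju_j^2)^s$, where the sum is finite, $u_j$ is the $j$-th eigenfunction of $H_W$ on $\R$, $n_j\ge0$ and $n_1>0$. Assume $\lambda_1[W]=-\ell^2$. Call $W$ \emph{mixed} if $n_j>0$ for some $j\ge2$.
\begin{itemize}
\item[(a)] For $j\le\ell+1$ we have $\lambda_j[W]\le-(\ell-j+1)^2$. The inequality is strict if $W$ is mixed and $j\ge2$.
\item[(b)] Let $2\le N\le\ell+1$, with $W$ mixed if $N=\ell+1$. Let $0<\kappa<1$ and $\int We^{2\kappa x}<\infty$. Then the form
$$\Q(h)=\int\big(h'^2-Wh^2\big)e^{2\kappa x}\,dx$$
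is negative definite on an $N$-dimensional space of smooth functions which vanish near $-\infty$ and are constant near $+\infty$.
\end{itemize}
\end{lemm}

\begin{proof}
{\bf Step 1.} Let $\rho=\sum n_ju_j^2$. The function $\sum n_j(u_j'^2+\lambda_ju_j^2)+\rho^q/q$ has zero derivative and tends to $0$ at infinity, so it vanishes. By the Cauchy--Schwarz inequality $\rho'^2\le4\rho^2(\ell^2-W/q)$, that is,
\be\label{grad}
W'^2\le4s^2W^2\big(\ell^2-W/q\big).
\ee
Put $t=-u_1'/(\ell u_1)$, so that $t\to\pm1$ exponentially fast at $\pm\infty$. Let $P=u_1^2(\ell^2t^2-\ell^2+W/q)$. A computation gives $qP'=u_1^2(W'+2Wt)$. By \eqref{grad}, $P\le0$ at every critical point of $P$. Since $P\to0$ at infinity, $P\le0$ everywhere, which means $W\le\ell(\ell+1)(1-t^2)$. The equation for $u_1$ reads $W=\ell^2(1-t^2)+\ell t'$. Therefore
$$|t|<1,\qquad E:=1-t^2-t'\ge0 .$$
If $E\equiv0$, then $t=\tanh(x-x_0)$ and $\rho$ is a multiple of $u_1^2$. In that case $W$ is not mixed, because $u_j/u_1$ is unbounded for $j\ge2$.

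\medskip
{\bf Step 2.} Define $U_\beta^\pm=\beta^2(1-t^2)\pm\beta t'$. Then $W=U_\ell^+$, and
\be\label{shape}
U_\beta^--U_{\beta-1}^+=(2\beta-1)E\ge0\qquad(\beta\ge1).
\ee
For $\beta>0$ the operator $A=\frac d{dx}+\beta t$ satisfies $A^*A=H_{U_\beta^+}+\beta^2$ and $AA^*=H_{U_\beta^-}+\beta^2$. In $L^2$ the kernel of $A$ is spanned by $\varphi_\beta=\exp(-\beta\int_0^xt)$, and the kernel of $A^*$ is trivial. Hence $\lambda_1[U_\beta^+]=-\beta^2$ and $\lambda_{j+1}[U_\beta^+]=\lambda_j[U_\beta^-]$. For $j\ge2$ and $\beta=\ell-j+2\ge1$, repeated use of \eqref{shape} gives
$$\lambda_j[W]\le\lambda_1[U_\beta^-]\le\lambda_1[U_{\beta-1}^+]=-(\beta-1)^2 .$$
The second inequality is strict if $E\not\equiv0$. For $\beta=1$ this holds because every nontrivial well on the line has a bound state. This proves (a).

\medskip
{\bf Step 3.} We have $\ell^2u_1^2(1-t^2)=-\int_x^\infty W(u_1^2)'$. So for $x>0$
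$$1-t(x)^2\le C\int_x^\infty W(y)e^{-2\ell(y-x)}\,dy .$$
Under the assumptions of (b), $(1-t^2)e^{2\kappa x}$ is therefore integrable and tends to $0$ at $+\infty$. It follows that all the functions $U_\beta^\pm e^{2\kappa x}$ are integrable.

Let $U$ be one of these potentials. The substitution $z=e^{-2\kappa x}$, $\chi=e^{\kappa x}h$ turns the equation $H_U\chi=-\kappa^2\chi$ into
$$h_{zz}+\frac U{4\kappa^2z^2}\,h=0\qquad(z>0).$$
The coefficient is integrable near $z=0$. Let $Z(U)$ be the number of zeros of the solution with $h=1$ and $h_z=0$ at $z=0$. In terms of $\chi$, these conditions say that $\chi\sim e^{\kappa x}$ and $\chi'-\kappa\chi=o(e^{-\kappa x})$ at $+\infty$. By Sturm's theorem $Z$ is nondecreasing in $U$. By concavity, $Z(U)\ge1$ if $U\ge0$ and $U\not\equiv0$.

Let $\beta\ge1$ and let $\chi$ be this solution for $U_\beta^+$. Then $\tilde\chi=A\chi$ solves the equation for $U_\beta^-$. At $+\infty$ we have $\tilde\chi\sim(\kappa+\beta)e^{\kappa x}$ and
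$$\tilde\chi'-\kappa\tilde\chi=(\beta t-\kappa)(\chi'-\kappa\chi)-\beta^2(1-t^2)\chi=o(e^{-\kappa x}).$$
So $\tilde\chi$ has $Z(U_\beta^-)$ zeros. Moreover $(\varphi_\beta\tilde\chi)'=(\kappa^2-\beta^2)\varphi_\beta\chi$, and $\varphi_\beta\tilde\chi\to0$ at $\pm\infty$ because $\beta>\kappa$. Rolle's theorem gives $Z(U_\beta^+)\ge Z(U_\beta^-)+1$.

Together with \eqref{shape}, this yields $Z(W)\ge N-1+Z(U_\beta^-)$ for $\beta=\ell-N+2$. The potential $U_\beta^-=\beta(\beta-1)(1-t^2)+\beta E$ is nonnegative and, by our assumptions, nontrivial. Thus $Z(W)\ge N$.

In the variable $z$ we have $\Q(h)=2\kappa\int\big(h_z^2-Wh^2/(4\kappa^2z^2)\big)\,dz$. Take $z_0$ beyond the $N$-th zero. By the oscillation theorem, this form has at least $N$ negative eigenvalues on $(0,z_0)$, with a Neumann condition at $0$ and a Dirichlet condition at $z_0$. Smooth functions which are constant near $0$ and vanish near $z_0$ are dense in the form domain. This proves (b).
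\end{proof}

\begin{lemm}\label{profile}
Let $s\to0$ along a sequence. Let $\psi=\psi_s$ be bounded positive continuous functions with $-\Delta\psi+\psi\ge\psi^{1+2s}$ in $\R^d$. Assume $\liminf(\int_B\psi)^s\ge1$ for a fixed ball $B$. Then for every $\eta>0$ and all small $s$
$$\psi(y/s)^{2s}\ge\sech^2|y|-\eta\qquad\text{for all }y\in\R^d .$$
\end{lemm}

\begin{proof}
Define the nondecreasing function
$$\Phi(r)=\limsup_{s\to0}\Big(-s\log\min_{|x|\le r/s}\psi\Big)_+ .$$
The inequality $\psi\ge e^{-t}e^{t\Delta}\psi$, with $t=1+|x|$, gives $\psi(x)\ge ce^{-C|x|}\int_B\psi$. So $\Phi(r)\le Cr$.

Let $0<r_1<r<r_2$ and $b>b_0>(1-e^{-2\Phi(r_2)})^{1/2}$. For small $s$, the function $\psi$ is a supersolution of $-\Delta+b_0^2$ in the annulus $r_1<s|x|<r_2$. In the same annulus
$$e^{-b(|x|-r_1/s)}-e^{-b(r_2-r_1)/s}$$
is a subsolution, at most $1$ on the inner boundary and $0$ on the outer one. The maximum principle gives $\Phi(r)\le\Phi(r_1)+b(r-r_1)$.

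Thus $\Phi$ is Lipschitz, $\Phi(0+)=0$ and $\Phi'\le(1-e^{-2\Phi})^{1/2}$ a.e. It follows that $\Phi(r)\le\log\cosh r$. Applying this to finitely many radii gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exth}]
The first step reduces the theorem to a statement on optimal families. The other two prove that statement.

\medskip
{\bf Step 1.} It suffices to show that every optimal family has only one member. Indeed, let $(-W_n)$ be a minimizing sequence. By \eqref{keller} and \eqref{coer} it is bounded in $L^p$. So we may assume that $\lambda[W_n]\to\mu$ and that $\int|W_n|^p$ converges. Put $m(0)=0$. Lower semicontinuity and \eqref{mono} give
$$g(\mu)+k\lim\int|W_n|^p\le\inf F\le g(\mu)+k\,m(\mu),$$
and $\inf F$ is finite. Hence $\lim\int|W_n|^p\le m(\mu)$. If $\mu=0$, then $W_n\to0$. Otherwise the family of Lemma \ref{split} is optimal. If it has only one member $W$, then translates of $W_n$ converge weakly to $W$ with convergence of norms, hence strongly. In both cases the limit gives a minimizer.

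\medskip
{\bf Step 2. The case $d\ge2$.} Suppose that, for a sequence $p\to\infty$ and $N\le(1-\eps)c_dp^d$, there are optimal families with at least two members. After a dilation $\kappa_1=1$. Let $W^1$ be the member carrying $u_1$. We show that $\lambda_N[W^1]\le-\eta$ for a fixed $\eta>0$ along a subsequence. Then $L=N$ and $\kappa_L\ge\sqrt\eta>s$ for large $p$, which contradicts Lemma \ref{glue}. In this step the constants do not depend on $p$ or $N$.

Take a partition of unity $\sum_{z\in\mathbb Z^d}\chi_z^2=1$ with $\sum|\nabla\chi_z|^2\le1/4$, where $\chi_z$ is supported in $T(z+(-1,1)^d)$ and $T=T(d)$. Put $m_z=\int\chi_z^2u_1^2$. Then
$$\langle\chi_zu_1,H_{W^1}\chi_zu_1\rangle=-m_z+\int|\nabla\chi_z|^2u_1^2 .$$
Call $z$ good if the last integral is at most $m_z/2$. The $m_z$ of the good indices add up to at least $1/2$. If there are at least $2^dN$ good indices, then $N$ of them have disjoint supports. This gives $\lambda_N[W^1]\le-1/2$, as desired. Otherwise, after a translation, $\int_Bu_1^2\ge c/N$ for a fixed ball $B$.

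In the latter case let $\Lambda=\|W^1\|_\infty\ge1$. On this sheet $|u_i|\le e^{t\Lambda}e^{t\Delta}|u_i|$, and $t=1/\Lambda$ gives $u_i^2\le C\Lambda^{d/2}$. By \eqref{EL}, $\Lambda^{p-1}\le CNn_1\Lambda^{d/2}$. So $\psi=\sqrt{n_1}\,|u_1|$ satisfies, for $p\ge d+1$,
$$\Big(\int_B\psi\Big)^2\ge\frac{c\,n_1}{N^2\Lambda^{d/2}}\ge\frac{c\,\Lambda^{p-1-d}}{N^3}\ge c\,p^{-3d}.$$
Also $W^1\ge\psi^{2s}$ by \eqref{EL}, and $-\Delta\psi+\psi=W^1\psi$. Lemma \ref{profile} gives $W^1(y/s)\ge\sech^2|y|-\eta$. If $\eta$ is small in terms of $\eps$, then \eqref{weyl}, applied with $2\eta$, shows that $H_{W^1}$ has more than $(1-\eps)c_dp^d$ eigenvalues below $-\eta$ for large $p$. So again $\lambda_N[W^1]\le-\eta$.

\medskip
{\bf Step 3. The case $d=1$.} Here $\ell=p-1\ge N-1$ and $\ell>1$. Suppose an optimal family has at least two members. Dilate it so that $\kappa_1=\ell$, that is, $s\kappa_1=1$. Let $\lambda_1[W^1]=-\ell^2$. In choosing and ordering the $u_i$, we give priority to sheet $1$ among equal eigenvalues. Lemma \ref{glue} gives $\kappa_L\le1$. By \eqref{EL} and Lemma \ref{far}, every member satisfies
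\be\label{tail}
W^l(x)\ge ce^{-2|x|}.
\ee

Suppose first that $u_L$ lives on sheet $1$. It is then the $j$-th eigenfunction of $H_{W^1}$ for some $j\le N-1$, so $\kappa_L=1$ by Lemma \ref{oned}(a). Eigenvalues on one sheet are simple, so the priority rule gives $\kappa_{L-1}>1$. Now the second part of Lemma \ref{glue} contradicts \eqref{tail}.

Hence $u_L$ lives on another sheet, say sheet $2$. By Lemma \ref{oned}(a), $\lambda_{N-1}[W^1]\le-1$. So $L=N$, the functions $u_1,\dots,u_{N-1}$ live on sheet $1$, and $u_N$ is the ground state of sheet $2$, which we take positive. There are no other sheets, and all weights in \eqref{EL} are positive. If $N=\ell+1$, then $N\ge3$ and $W^1$ is mixed. In all cases Lemma \ref{oned}(a) gives $\kappa_{N-1}>1$. Write $\kappa=\kappa_N$. By Lemma \ref{glue}, $\int W^1e^{2\kappa x}<\infty$, and then $\kappa<1$ by \eqref{tail}. So Lemma \ref{oned}(b) applies to $W^1$.

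Place $f=u_N(\cdot-R)$ on sheet $1$ and let $\theta=f(0)$. As $R\to\infty$ we have $\theta\to0$, $f\le C\theta e^{\kappa x}$, and $f/\theta\to e^{\kappa x}$ locally uniformly. In the space given by Lemma \ref{oned}(b), choose a unit vector $h_R$ such that $h_Rf$ is orthogonal to $u_1,\dots,u_{N-1}$. Along a sequence $h_R\to h\ne0$, and $\int he^{\kappa x}u_i=0$ for $i<N$. If $h(+\infty)=0$, then $he^{\kappa x}$ has compact support, and $\Q(h)<0$ gives $\lambda_N[W^1]<-\kappa^2=\lambda_N[W]$. This is impossible. So we may renormalize and assume $h_R(+\infty)=1$.

Consider the orthonormal system $v=(u_1,\dots,u_{N-1},h_Rf/\|h_Rf\|_2)$, and let $n$ maximize $D(\cdot,v)$. Since $v_N-f\to0$ in $H^1$, along a sequence $n$ tends to a maximizer of $D(\cdot,u)$. Put
$$\rho=\sum_{i<N}n_iu_i^2,\qquad\nu=n_N/\|h_Rf\|_2^2>0,\qquad\sigma=\nu h_R^2f^2 .$$
The eigenvalue equations give
$$D(n,v)=\int\Big(W^1\rho-\frac{\rho^q}q\Big)+\int\Big(W^2(\cdot-R)\,\sigma-\frac{\sigma^q}q\Big)+\nu\int f^2(h_R')^2-\int\Gamma(\rho,\sigma).$$
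By Young's inequality the first two terms add up to at most $m/p$. Moreover $\Gamma(\rho,\sigma)/(\nu\theta^2)\to W^1h^2e^{2\kappa x}$ pointwise. By Fatou's lemma,
$$\limsup_{R\to\infty}\frac{D(n,v)-m/p}{\nu\theta^2}\le\Q(h)<0 .$$
This contradicts Lemma \ref{dual}.
\end{proof}

We turn to the counterexamples, and assume from now on that $p>1+d/2$. Multiplying $F$ by a constant, we may take $k=1/p$. For $a=(a_1,\dots,a_r)$ with $a_1\ge\dots\ge a_r>0$ let
$$F_a(W)=\sum_ja_j\lambda_j[W]+\frac1p\int|W|^p,\qquad J(a)=\inf F_a\in(-\infty,0).$$
Placing two potentials far apart gives
\be\label{subadd}
J(a)\le J(a_1,\dots,a_{r-1})+J(a_r)<J(a_1,\dots,a_{r-1}).
\ee
So every minimizer has $\lambda_r<0$. For orthonormal $v_j$ and $\rho=\sum a_jv_j^2$, Ky Fan's inequality gives
\be\label{dualJ}
J(a)\le F_a(\rho^s)\le\sum_ja_j\int|\nabla v_j|^2-\frac1q\int\rho^q .
\ee
If the $v_j$ are the first eigenfunctions of a minimizer $W$, then Young's inequality shows that equality holds in \eqref{dualJ} and that $W=\rho^s$.

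For $r=1$, minimizing sequences are precompact up to translations, by Lemma \ref{split} and Step 1 above. The minimizers are the translates of one dilate of $Y_p=Q^{2s}$ \cite{CFL}. Here $Q$ is the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+2s}$. It is decreasing, and the linearized operator has no radial kernel \cite{Kw,CGNT}. For $d=1$, $Y_p$ is a dilate of $p(p-1)\sech^2x$.

Let $\X=\{\phi\in H^1_{loc}:\nabla\phi\in L^2\}$, a space which contains the constants. For each $b>0$ we have the weighted Poincar\'e inequality
\be\label{poinc}
\int\phi^2e^{-b|x|}\le C_b\Big(\int|\nabla\phi|^2e^{-b|x|}+\int_{B_1}\phi^2\Big).
\ee
Let $W$ be positive, continuous and exponentially decaying. By \eqref{poinc}, the quotient $\int|\nabla\phi|^2/\int W\phi^2$ on $\X$ has a discrete sequence of min--max values $\tau_j$. Let $M(W)$ be the number of negative eigenvalues of $H_W$, and $M^+(W)$ the number of $\tau_j\le1$. Clearly $M\le M^+$. We call $W$ \emph{repulsive} if $M=M^+$. For $d\le2$, $C_c^\infty$ is dense in $\X$, so this just means that no $\tau_j$ equals $1$.

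\begin{lemm}\label{repel}
Assume that the minimizing sequences of $F_a$ are precompact in $L^p$ up to translations. Assume also that every minimizer is repulsive and has exactly $M$ negative eigenvalues. Let $a^\delta=(a,\delta,\dots,\delta)\in\R^{M+1}$. Then $F_{a^\delta}$ has no minimizer for small $\delta>0$.
\end{lemm}

\begin{proof}
Suppose that minimizers $W_\delta$ exist along a sequence $\delta\to0$. They form a minimizing sequence for $F_a$. So we may assume $W_\delta\to W_*$ in $L^p$, where $W_*$ minimizes $F_a$. Let $u_1,\dots,u_M,w$ be the first $M+1$ eigenfunctions of $H_{W_\delta}$. We may assume that $u_j\to u_j^*$ uniformly, with a common exponential bound, while $w$ stays bounded. Put
$$\rho_0=\sum_{j\le M}a_j^\delta u_j^2,\quad\rho_1=\delta w^2,\quad W_1=\rho_1^s,\quad W_0=\int_0^1\big[(\rho_0+t\rho_1)^s-(t\rho_1)^s\big]\,dt .$$
Then $\Gamma(\rho_0,\rho_1)=W_0\rho_1$. Moreover $W_1\to0$ and $W_0\to W_*$ uniformly, and $W_0\le C\rho_0^{\min\{s,1\}}$.

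Let $a'$ consist of the first $M$ entries of $a^\delta$. By \eqref{dualJ} and its equality case,
$$J(a^\delta)\ge J(a')+\delta\int\big(|\nabla w|^2-W_1w^2-W_0w^2\big)+\frac1p\int W_1^p .$$
By \eqref{subadd}, $J(a^\delta)\le J(a')+\delta\lambda_1[W_1]+\frac1p\int W_1^p$. Therefore
\be\label{attr}
\int\big(|\nabla w|^2-(W_1+\lambda_1[W_1])w^2\big)\le\int W_0w^2 .
\ee

The number $\lambda_1[W_1]$ is the bottom of the spectrum of $H_{W_1}$. So there is a positive solution $v$ of $H_{W_1}v=\lambda_1[W_1]v$, not necessarily in $L^2$, with $v(0)=1$ \cite{Si}. Harnack's inequality and the interior gradient estimate, on balls of radius $\|W_1\|_\infty^{-1/2}$, give $|\nabla\log v|\le C\|W_1\|_\infty^{1/2}\to0$. Let $\phi$ be a multiple of $w/v$ with $\int W_0v^2\phi^2=1$. By the ground state representation, \eqref{attr} becomes $\int v^2|\nabla\phi|^2\le1$. Also $\int v\phi u_j=0$ for $j\le M$.

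For a fixed small $b>0$ and all small $\delta$, we have $v^2\ge e^{-b|x|}$ and $W_0v^2+v|u_j|\le Ce^{-2b|x|}$. Also $W_0v^2\ge c$ on $B_1$. By \eqref{poinc}, $\phi$ is bounded in $H^1(e^{-b|x|}dx)$. Rellich's theorem and these tail bounds allow us to pass to a weak limit $\phi_*\in\X$ with
$$\int|\nabla\phi_*|^2\le1=\int W_*\phi_*^2,\qquad\int\phi_*u_j^*=0\quad(j\le M).$$
The form $\int(|\nabla\phi|^2-W_*\phi^2)$ is then nonpositive on the span of $u_1^*,\dots,u_M^*,\phi_*$, since the cross terms vanish. Hence $M^+(W_*)\ge M+1$, a contradiction.
\end{proof}

\begin{lemm}\label{Yp}
Let $d\ge2$. Then $M(Y_p)\le(c_d+o(1))p^d$ as $p\to\infty$. Moreover, for every $\theta\in(0,1)$ and all large $p_1$, there is $p\in[\theta p_1,p_1]$ such that $Y_p$ is repulsive.
\end{lemm}

\begin{proof}
{\bf Step 1.} The potential $Y=Y_p$ has the least $L^p$ norm among those with $\lambda_1\le-1$. Comparison with a square well of radius $\sqrt p$ and depth $1+C/p$ gives $\int Y^p\le Cp^{d/2}$. Hence $Y(r_0)\le1$ for $r_0=C\sqrt p$.

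Let $\Lambda=Y(0)\ge1$. From $\Delta Q\ge-\Lambda Q(0)$ we get $Q(r)\ge Q(0)/2$ for $r\le\Lambda^{-1/2}$. So $c\Lambda^{p-d/2}\le\int Y^p$, and $\Lambda\to1$. In particular Lemma \ref{profile} applies to $Q$.

The quantity $Q'^2-Q^2+Q^{2q}/q$ is nonincreasing in $r$ and tends to $0$, so it is nonnegative. For $r\ge r_0$ this gives $-Y'\ge2sY\sqrt{1-Y/q}$, and thus $Y(r)\le q\sech^2(s(r-r_0))$. Since $sr_0\to0$, we conclude that
$$\sech^2|y|-o(1)\le Y_p(y/s)\le(1+o(1))\sech^2|y|\qquad\text{uniformly in }y .$$
The bound on $M(Y_p)$ now follows from \eqref{weyl}. The radial Weyl law \cite{Ch} states that $-s^2\Delta-\sech^2|y|$ has $(1+o(1))\frac1{\pi s}\int_0^\infty(\sech^2r-\eta)_+^{1/2}dr$ radial eigenvalues below $-\eta\le0$. So $H_{Y_p}$ has $(1/2+o(1))p$ negative radial eigenvalues.

\medskip
{\bf Step 2.} We show that some $\tau_j$ equals $1$ for only countably many $p$. Fix an exponent, with ground state $Q$. For nearby $s$, look for a solution $Q(1+f)$ with $f$ radial, bounded, continuous and small. The equation is
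$$1+f-Q^{-1}(1-\Delta)^{-1}\big[Q^{1+2s}(1+f)^{1+2s}\big]=0 .$$
At infinity $Q$ is comparable to the Green function of $1-\Delta$. Hence $f\mapsto Q^{-1}(1-\Delta)^{-1}(Q^{1+b}f)$ is a compact operator on this space for each $b>0$. So the left side is analytic in $(s,f)$, and its derivative in $f$ is the identity minus a compact operator. This derivative is injective, because the linearized operator has no radial kernel. By the analytic implicit function theorem and uniqueness, $e^{b|x|}Y_p$ is locally an analytic function of $p$ with values in $L^\infty$, for some $b>0$.

Decompose $\X$ into spherical harmonics. For a fixed harmonic, the min--max values are simple eigenvalues of a Sturm--Liouville problem, so they are analytic in $p$. Each of them tends to $0$ as $p\to\infty$, since $Y_p\to1$ locally uniformly. So each equals $1$ only for a discrete set of $p$. This proves the claim, and the lemma for $d=2$.

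\medskip
{\bf Step 3.} For $d\ge3$ we have $\X=\X_0\oplus\R$, where $\X_0$ is the closure of $C_c^\infty$. The number $M$ counts the min--max values below $1$ in $\X_0$. The two spaces differ only in their radial parts. Let $\sigma_j$ and $\sigma_j^0$ be the radial min--max values in $\X$ and $\X_0$. In the variable $z=r^{2-d}$ they correspond to Neumann and Dirichlet conditions at the regular endpoint $z=0$. Hence $\sigma_j^0<\sigma_{j+1}<\sigma_{j+1}^0$.

By Step 1, for large $p_1$ there is $j$ with $\sigma_j^0\ge1$ at $p=\theta p_1$ and $\sigma_{j+1}^0<1$ at $p=p_1$. By continuity, $\sigma_j^0+\sigma_{j+1}=2$ at some intermediate exponent. Near that exponent $\sigma_j^0<1<\sigma_{j+1}$, so the radial contributions to $M$ and $M^+$ agree. Any such $p$ outside the countable set of Step 2 has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
A vector of weights can be padded with zeros. So it suffices to find $a$ with at most $N$ entries such that $F_a$ has no minimizer.

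\medskip
{\bf Step 1. The case $d\ge2$.} We may assume $\eps<1$. Define $p_1$ by $c_dp_1^d=(1-\eps/2)N$, and let $\theta^d=1-\eps/2$. For large $N$, Lemma \ref{Yp} gives $p$ with $c_dp^d\ge(1-\eps)N$ such that $Y_p$ is repulsive and $M(Y_p)+1\le N$. We apply Lemma \ref{repel} with $a=(1)$.

\medskip
{\bf Step 2. The case $d=1$, $p$ not an integer.} For $p(p-1)\sech^2x$ the eigenfunctions in $\X$ are the Legendre polynomials in $\tanh x$, and
\be\label{leg}
\tau_j=\frac{j(j-1)}{p(p-1)},\qquad j\ge1 .
\ee
So $Y_p$ is repulsive and $M(Y_p)=\lfloor p\rfloor\le N-1$. We apply Lemma \ref{repel} with $a=(1)$.

\medskip
{\bf Step 3. The case $d=1$, $p$ an integer, $3\le p<N$.} Take $a=(1,\eta,\dots,\eta)\in\R^{p-1}$. By Theorem \ref{exth}, the minimizing sequences of $F_a$ are precompact up to translations. Every minimizer $W$ is mixed, so Lemma \ref{oned}(a), applied after a dilation, gives $M(W)\ge p$.

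As $\eta\to0$, the minimizers converge in $L^p$, after translations, to a dilate $W_*$ of $Y_p$. This limit has $p-1$ negative eigenvalues. So all the eigenfunctions in $W=(\sum a_ju_j^2)^s$ converge with a common exponential bound, and $e^{b|x|}(W-W_*)\to0$ uniformly for some $b>0$. By \eqref{leg}, $\tau_{p+1}>1$ for $W_*$. The same then holds for every minimizer $W$ when $\eta$ is small. Thus $M(W)=M^+(W)=p$, and Lemma \ref{repel} gives a counterexample with $p+1\le N$ entries.

\medskip
{\bf Step 4. The case $d=1$, $p=2$.} This case is known \cite{FGL1}, and we recall the argument. The inequality $\sum|\lambda_j|^{3/2}\le\frac3{16}\int W^2$ of \cite{LT} is an equality for $Y_2$. It gives
$$F_{(1,1)}(W)\ge\sum_{j=1}^2\Big(\lambda_j+\frac83|\lambda_j|^{3/2}\Big)\ge2J(1)\ge J(1,1).$$
A minimizer would have $\lambda_1=\lambda_2=-1/16$. This is impossible, because the lowest eigenvalue is simple.
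\end{proof}

\begin{thebibliography}{99}

\bib{BB}{G. Bouchitt\'e, G. Buttazzo}{Optimal design problems for Schr\"odinger operators with noncompact resolvents}{arXiv:1502.00091 (2015)}

\bib{Bu}{D. Bucur}{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}{Arch. Ration. Mech. Anal. {\bf206} (2012), 1073--1083}

\bib{BBV}{D. Bucur, G. Buttazzo, B. Velichkov}{Spectral optimization problems for potentials and measures}{SIAM J. Math. Anal. {\bf46} (2014), 2956--2986}

\bib{BDM}{G. Buttazzo, G. Dal Maso}{An existence result for a class of shape optimization problems}{Arch. Ration. Mech. Anal. {\bf122} (1993), 183--195}

\bib{CFL}{E.A. Carlen, R.L. Frank, E.H. Lieb}{Stability estimates for the lowest eigenvalue of a Schr\"odinger operator}{Geom. Funct. Anal. {\bf24} (2014), 63--84}

\bib{Ch}{K. Chadan}{The asymptotic behaviour of the number of bound states of a given potential in the limit of large coupling}{Nuovo Cimento A {\bf58} (1968), 191--204}

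\bib{CGNT}{S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai}{Spectra of linearized operators for NLS solitary waves}{SIAM J. Math. Anal. {\bf39} (2007), 1070--1111}

\bib{CGLW}{B. Chen, Y. Guo, Y. Luo, J. Wei}{Cubic nonlinear Schr\"odinger systems and orthonormal fermionic ground states in $\R$}{arXiv:2610.17941 (2026)}

\bib{Cr}{M.M. Crum}{Associated Sturm--Liouville systems}{Quart. J. Math. Oxford {\bf6} (1955), 121--127}

\bib{FGL1}{R.L. Frank, D. Gontier, M. Lewin}{The nonlinear Schr\"odinger equation for orthonormal functions II: application to Lieb--Thirring inequalities}{Comm. Math. Phys. {\bf384} (2021), 1783--1828}

\bib{FGL2}{R.L. Frank, D. Gontier, M. Lewin}{Optimizers for the finite-rank Lieb--Thirring inequality}{arXiv:2109.05984 (2021)}

\bib{FLW}{R.L. Frank, A. Laptev, T. Weidl}{Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities}{Cambridge University Press (2023)}

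\bib{FHHH}{R. Froese, I. Herbst, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof}{$L^2$-lower bounds to solutions of one-body Schr\"odinger equations}{Proc. Roy. Soc. Edinburgh Sect. A {\bf95} (1983), 25--38}

\bib{GLN}{D. Gontier, M. Lewin, F.Q. Nazar}{The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states}{Arch. Ration. Mech. Anal. {\bf240} (2021), 1203--1254}

\bib{Ke}{J.B. Keller}{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}{J. Math. Phys. {\bf2} (1961), 262--266}

\bib{Kw}{M.K. Kwong}{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}{Arch. Ration. Mech. Anal. {\bf105} (1989), 243--266}

\bib{LT}{E.H. Lieb, W.E. Thirring}{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}{In: Studies in Mathematical Physics, Princeton University Press (1976), 269--303}

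\bib{Li}{P.-L. Lions}{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf1} (1984), 223--283}

\bib{MP}{D. Mazzoleni, A. Pratelli}{Existence of minimizers for spectral problems}{J. Math. Pures Appl. {\bf100} (2013), 433--453}

\bib{OA}{OpenAI}{Sharp one-dimensional Lieb--Thirring constants}{Preprint (2026), github.com/openai/math}

\bib{RS}{L. Read, M.R. Schulz}{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}{arXiv:2609.10478 (2026)}

\bib{Si}{B. Simon}{Schr\"odinger semigroups}{Bull. Amer. Math. Soc. {\bf7} (1982), 447--526}

\end{thebibliography}

\end{document}
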